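\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\nN}{{\mathcal N}}
\newcommand{\pP}{{\mathcal P}}
\newcommand{\p}{\partial}
\newcommand{\cob}{\preccurlyeq}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\HMto}{\check{\mathit{HM}}}
\newcommand{\HMbar}{\overline{\mathit{HM}}}
\newcommand{\defin}[1]{\textbf{#1}}
\numberwithin{equation}{section}

\title[The Symplectic Cobordism Order Is Universal]{The Symplectic Cobordism Order on Contact $3$-Manifolds Is Universal}
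\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which partial orders occur among closed contact $3$-manifolds when these are compared by connected strong symplectic cobordisms: every countable one does. This is already so for links of rational surface singularities, for tight contact manifolds without fillings, and for hyperbolic manifolds. More precisely, we embed the Boolean algebra of clopen subsets of the Cantor set, as an ordered set, above any contact L-space with nonzero contact invariant. The cobordisms come from blowing up configurations of symplectic spheres along rooted trees. To exclude all others, we close up a hypothetical cobordism and recover a map between the trees from its intersection lattice. We also show that every contact $3$-manifold is cobordant in both directions to infinitely many hyperbolic ones.
\end{abstract}

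\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Symplectic cobordisms give a way of comparing contact manifolds. Fillings can be pushed upward along them and filling obstructions can be pulled downward, so the resulting order measures how far a contact manifold is from being overtwisted. For exact cobordisms, Symplectic Field Theory shows that this order has infinitely many levels \cite{LW}. Wendl \cite{Wendl} discovered that much of this structure disappears when exactness is dropped: all contact $3$-manifolds with planar torsion become equivalent to the overtwisted ones, and all fillable planar contact manifolds become equivalent to the tight sphere. This led him to ask two questions which, taken together, amount to asking whether strong cobordism distinguishes only \emph{three} classes of contact $3$-manifolds.

There are counterexamples to both questions, but they say little about the shape of the order. The purpose of this article is to show that it is as complicated as a countable order can be. Every countable partially ordered set occurs among the counterexamples to each of the two questions. Moreover, this happens on L-spaces, where the reduced Floer homology vanishes.

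Our examples are indexed by rooted trees. A tree prescribes a sequence of blow-ups over one sphere in the resolution of the $D_5$ singularity, and erasing the last exceptional sphere on each branch leaves the resolution of a new rational singularity. Some operations on trees visibly produce non-exact cobordisms between the links. The substance of the proof is a converse: an arbitrary cobordism between two links determines a map between the leaves of their trees.

The results are stated in \S\ref{sec:results}, and the theorem on trees from which they follow is explained in \S\ref{sec:trees}. In \S\ref{sec:discussion} we give examples and consequences and list what remains open. The remaining proofs occupy \S\ref{sec:details}.

\subsection{Background and main results}
\label{sec:results}

Contact $3$-manifolds will be closed, positive and co-oriented, and connected unless we say otherwise. We usually omit the contact structure from the notation, and $S^3$ always means the tight sphere. A \defin{strong cobordism} from $M_-$ to $M_+$ is a compact symplectic $4$-manifold $(W,\omega)$ with $\p W = M_+ \sqcup (-M_-)$, having a Liouville vector field near $\p W$ that points inward along $M_-$, points outward along $M_+$, and induces the given contact structures. Following \cite{Wendl}, we write
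$$
M_- \cob M_+
$$
if a \emph{connected} strong cobordism from $M_-$ to $M_+$ exists. Call $M$ and $M'$ \defin{equivalent} if $M \cob M' \cob M$, and let $\pP$ be the partially ordered set of equivalence classes. It is countable, since there are only countably many contact $3$-manifolds up to contactomorphism. Fillings and caps will always be strong. A contact manifold is \defin{co-fillable} if it is one of at least two boundary components of a connected filling.

Three elements of $\pP$ stand out. The overtwisted manifolds lie in a single class, which is the least element \cite{EH}. The co-fillable manifolds form the greatest element (Proposition~\ref{prop:top}). Between these is the class of $S^3$, and $M$ is fillable if and only if $S^3 \cob M$. Question~1 of \cite{Wendl} asks whether every non-fillable manifold belongs to the least class, and Question~2 asks whether every manifold outside the greatest class satisfies $M \cob S^3$. Two positive answers would have made $\pP$ a chain with three elements.

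As explained in \cite{Wendl}, the first question has a negative answer. Nonvanishing of the Floer-theoretic contact invariant passes upward along strong cobordisms (see \cite{Ech} for a proof in monopole Floer homology), and Lisca and Stipsicz \cite{LS} found non-fillable manifolds with nonzero invariant. For the second, the classification of fillings by Ohta and Ono \cite{OO} shows that the Poincar\'e sphere is a counterexample, since its fillings contain the $E_8$ lattice. Mark and Tosun \cite{MT} use intersection forms in a similar way to exclude cobordisms from certain Brieskorn spheres to $S^3$, and Moreno and Zhou \cite{MZ} obtain further obstructions from rational Symplectic Field Theory. We are not aware of earlier work that answers the following.

\begin{question}
Which partially ordered sets embed in $\pP$?
\end{question}

Our first theorem says that countability is the only restriction. Links of singularities will always carry their canonical contact structures.

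\begin{thm}
\label{thm:universal}
For every countable partially ordered set $(P,\le)$ there are contact $3$-manifolds $M_p$, $p \in P$, such that
$$
M_p \cob M_q \quad\Longleftrightarrow\quad p \le q .
$$
They can be chosen to be links of rational surface singularities, none of which is co-fillable or satisfies $M_p \cob S^3$.
\end{thm}

In particular $\pP$ contains infinite antichains and chains ordered like $\QQ$. It even contains a copy of itself strictly between the class of $S^3$ and that of the Poincar\'e sphere.

The same structure appears above many other contact manifolds. We use Floer homology with coefficients in $\ZZ_2$, and denote by $c(M) \in \HMto(-M)$ the contact invariant in monopole Floer homology. Let $\cC = \{0,1\}^{\mathbb N}$ be the Cantor set.

\begin{thm}
\label{thm:boolean}
One can assign to each clopen subset $U \subset \cC$ the link $M_U$ of a rational surface singularity so that the following holds. If $N$ is any contact $3$-manifold which is an L-space and has $c(N) \ne 0$, then
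$$
N \# M_U \cob N \# M_{U'} \quad\Longleftrightarrow\quad U \subset U' .
$$
\end{thm}

Theorem~\ref{thm:universal} will follow by taking $N = S^3$. Taking instead a Lisca--Stipsicz manifold, we find that non-fillable manifolds cannot be arranged in a linear hierarchy like that of planar torsion.

\begin{cor}
\label{cor:nonfillable}
Every countable partially ordered set is realized by the relation $\cob$ on a family of tight contact $3$-manifolds which are not fillable and are not cobordant to anything overtwisted.
\end{cor}

These examples are graph manifolds and their connected sums, but that feature is invisible in $\pP$.

\begin{thm}
\label{thm:hyperbolic}
Every contact $3$-manifold $M$ is equivalent to contact structures on infinitely many hyperbolic $3$-manifolds. If $M$ is a rational homology sphere, these can be taken to be rational homology spheres.
\end{thm}

\begin{cor}
\label{cor:hyperbolic}
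Every countable partially ordered set is realized by $\cob$ on fillable hyperbolic rational homology spheres, and also on tight non-fillable ones.
\end{cor}

\subsection{The main theorem on trees}
\label{sec:trees}

A \defin{tree} $T$ will be finite and have a root $o$. We write $\ch(v)$ for the set of children of a vertex $v$ and $\deg v$ for their number. A vertex is a \defin{leaf} if it has no children and is \defin{inner} otherwise. Its \defin{depth} $|v|$ is its distance from $o$. We write $u \le v$ if $u$ lies on the path from $o$ to $v$, endpoints included, and $v \wedge v'$ for the deepest vertex $u$ with $u \le v$ and $u \le v'$. The tree with one vertex is denoted by $\bullet$. The tree whose root has $m$ children, carrying the subtrees $T_1,\ldots,T_m$, is denoted by $[T_1,\ldots,T_m]$, and the $T_j$ are called its \defin{branches}.

Label the vertices of the $D_5$ graph by $e_0,\ldots,e_4$, so that $e_2$ is adjacent to $e_1,e_3,e_4$, and $e_0$ is adjacent to $e_1$. All five have weight $-2$. Let $M_\circ$ be the link of the $D_5$ singularity.

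\begin{defn}
For a tree $T \ne \bullet$, the weighted graph $\Gamma_T$ is obtained from $D_5$ and $T$ by identifying $e_0$ with $o$ and deleting the leaves of $T$. The root has weight $-2-\deg o$, every other inner vertex $v$ has weight $-1-\deg v$, and $e_1,\ldots,e_4$ keep the weight $-2$.
\end{defn}

Thus $\Gamma_T$ is a connected subgraph of a blow-up of $D_5$, in which each vertex $v \ne o$ stands for the blow-up of a general point on the sphere of its parent. By Artin's criterion \cite{Artin}, rationality survives blowing up and passing to connected subgraphs. Hence $\Gamma_T$ is the resolution graph of a rational singularity. We denote its link by $M_T$. As a contact manifold, it depends only on the graph \cite{CNP}.

Two operations on trees will be used. \defin{Pruning} at an inner vertex $v \ne o$ deletes all proper descendants of $v$, so that $v$ becomes a leaf. \defin{Grafting} at an inner vertex gives it one new child, carrying an arbitrary subtree.

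\begin{defn}
We write $T \sqsubseteq T'$ if there is a map $\phi$ from the leaves of $T'$ to the leaves of $T$ such that
\begin{equation}
\label{eqn:phi}
|\phi(c) \wedge \phi(c')| \le |c \wedge c'|
\end{equation}
for all leaves $c,c'$ of $T'$, the case $c=c'$ included. A tree is \defin{unmixed} if no vertex has both a leaf and an inner vertex among its children.
\end{defn}

\begin{thm}
\label{thm:trees}
Let $N$ be a contact L-space with $c(N) \ne 0$, and let $T,T' \ne \bullet$ be trees.
\begin{enumerate}
\item If $T$ is obtained from $T'$ by prunings and graftings, then $N \# M_T \cob N \# M_{T'}$.
\item If $T$ is unmixed and $N \# M_T \cob N \# M_{T'}$, then $T \sqsubseteq T'$.
\end{enumerate}
\end{thm}

To prove (2), we extend a given cobordism to one from $N$ to $N \# M_\circ$. The extension contains the spheres of $\Gamma_T$ near its lower end, and near its upper end it contains one surface with boundary for each leaf of $T'$. After the two copies of $N$ are glued together, gauge theory identifies the intersection lattice. In that lattice, each of the surfaces singles out a path from the root of $T$ to a leaf.

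\begin{remark}
Several ingredients have precedents. Embeddings of plumbing lattices were used by Lisca \cite{Lisca} to classify fillings, and they have been applied to planarity and to sandwiched singularities by Ghiggini, Golla and Plamenevskaya \cite{GGP} and by Beke and Plamenevskaya \cite{BP}. Lemma~\ref{lemma:standard} is an argument of this type. The surfaces attached to the leaves are homological versions of the curvettas of de Jong and van Straten \cite{dJvS}, whose symplectic theory is developed in \cite{PlSt}. Donaldson's theorem was combined with correction terms to restrict definite fillings in \cite{CP}. Representing countable orders by finite trees is a familiar device in combinatorics, see \cite{HN}. Theorem~\ref{thm:hyperbolic} rests on results of Myers \cite{Myers} and Dimitroglou Rizell \cite{DR}.
\end{remark}

\section{Examples, consequences and discussion}
\label{sec:discussion}

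\subsection{The greatest class}

We include the following easy observation to justify the description of $\pP$ given above.

\begin{prop}
\label{prop:top}
A contact $3$-manifold $M'$ is co-fillable if and only if $M \cob M'$ for every $M$.
\end{prop}
\begin{proof}
Suppose $W$ is a connected filling whose boundary consists of $M'$ and at least one other component. Join such a component to the top of $[0,1] \times M$ by a Weinstein $1$-handle, and cap all convex boundary components except $M'$ using \cite{EH}. This gives $M \cob M'$. Conversely, co-fillable manifolds exist \cite{McDuff}, and anything above a co-fillable manifold is co-fillable.
\end{proof}

\subsection{Small examples}
\label{sec:small}

Let $\delta(T)$ be the least depth of a leaf of $T$. The next lemma contains everything we need to know about the relation $\sqsubseteq$.

\begin{lemma}
\label{lemma:comb}
Suppose $T \sqsubseteq T'$.
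\begin{enumerate}
\item $\delta(T) \le \delta(T')$.
\item If $T = [T_1,\ldots,T_m]$ and $T' = [T'_1,\ldots,T'_n]$, then $m \ge n$. If $m=n$, there is a permutation $\pi$ with $T_{\pi(j)} \sqsubseteq T'_j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $c=c'$ in \eqref{eqn:phi}. For (2), leaves in different branches of $T'$ have $|c \wedge c'| = 0$, so their images lie in different branches of $T$. The sets of branches of $T$ reached from $T'_1,\ldots,T'_n$ are therefore nonempty and pairwise disjoint, and $m \ge n$. If $m=n$, each set has one element. Then $\phi$ restricts to maps between branches, and passing to the branches lowers both sides of \eqref{eqn:phi} by one.
\end{proof}

For instance, the links associated to $[\bullet]$ and $[[\bullet],[\bullet]]$ are incomparable. Their graphs have five and seven vertices. More generally, let $T_n$ consist of $n$ paths of length $n$ issuing from the root. These trees are unmixed, and $T_m \sqsubseteq T_n$ implies $m \le n$ by (1) and $m \ge n$ by (2). So the links $M_{T_n}$ form an infinite antichain.

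\subsection{What other invariants can see}

The links $M_T$ are all L-spaces \cite{Nemethi}. They are also indistinguishable from the point of view of \emph{smooth} negative definite cobordisms. Indeed, there is such a cobordism from $M_T$ to $M_\circ$ by construction, and $M_\circ$ bounds a rational homology ball (see \S\ref{sec:lattice}), so we can continue to $S^3$ and from there to any $M_{T'}$. It is the first Chern class, together with the intersection form, that produces the order in Theorem~\ref{thm:universal}.

Obstructions to cobordisms are often packaged as monotone numerical invariants. No finite list of these can be complete.

\begin{cor}
Let $f_1,\ldots,f_n$ be order-preserving maps from $\pP$ to totally ordered sets. Then there are links of rational singularities $M,M'$ with $f_i(M) \le f_i(M')$ for all $i$ but $M \not\cob M'$.
\end{cor}
\begin{proof}
Choose disjoint nonempty clopen sets $U_0,\ldots,U_n \subset \cC$. Put $M_j = M_{U_j}$ and $M_j' = M_{\cC \setminus U_j}$, so that $M_j \cob M_k'$ exactly when $j \ne k$. If the statement were false, some $f=f_i$ would satisfy $f(M_j) > f(M'_j)$ for two different indices $j$ and $k$. Then $f(M_j) > f(M_j') \ge f(M_k) > f(M_k') \ge f(M_j)$, which is absurd.
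\end{proof}

\subsection{Some remaining questions}

Our theorems identify the suborders of $\pP$, but not $\pP$ itself. We do not know whether the non-fillable examples can be placed below $S^3$, and we prove nothing about exact or Stein cobordisms. We also leave the algorithmic problem open.

\begin{question}
Does every countable partially ordered set embed in the interval between the overtwisted class and the class of $S^3$?
\end{question}

\begin{question}
Is the relation $\cob$ decidable?
\end{question}

\section{The details}
\label{sec:details}

We proceed as follows. The cobordisms are constructed in \S\ref{sec:disks} and \S\ref{sec:plumbing}, which proves the first part of Theorem~\ref{thm:trees}. In \S\ref{sec:definite} and \S\ref{sec:lattice} we compute the lattice of an arbitrary cobordism from $N$ to $N \# M_\circ$, and in \S\ref{sec:reading} we deduce the second part. The trees associated to clopen sets are defined in \S\ref{sec:cantor}, and \S\ref{sec:proofs} finishes the proofs of the results in \S\ref{sec:results}.

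Throughout, $K = -c_1$ denotes the canonical class. If the boundary components of a compact $4$-manifold are rational homology spheres, then its rational intersection form is nondegenerate, and we regard $K$ as a rational homology class. Strong cobordisms are glued in the usual way, after rescaling and inserting pieces of symplectizations.

\subsection{Removing isotropic disks}
\label{sec:disks}

The following is a standard consequence of the neighborhood theorems.

\begin{lemma}
\label{lemma:drill}
Let $W$ be a connected strong cobordism from a possibly disconnected $M_-$ to $M_+$. Let $\Delta \subset W$ be a properly embedded isotropic disk of dimension $1$ or $2$, with $\p\Delta \subset M_-$, which is tangent to the Liouville field near $\p\Delta$. Then $M_- \cup \Delta$ has arbitrarily small regular neighborhoods whose complements are connected strong cobordisms from $M_-'$ to $M_+$, where $M_-'$ is the result of contact surgery along $\p\Delta$.
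\end{lemma}
\begin{proof}
Let $W_0$ be the cobordism from $M_-$ to $M_-'$ given by a Weinstein handle along $\p\Delta$, and let $\Delta_0$ be its core, extended down to $M_-$. The Liouville flows identify collars of $M_-$ in $W$ and $W_0$, matching $\Delta$ with $\Delta_0$. By the relative isotropic neighborhood theorem, this identification extends to a symplectomorphism between neighborhoods of $M_- \cup \Delta$ and $M_- \cup \Delta_0$. There is no obstruction from the symplectic normal bundle: it has rank zero if $\dim \Delta = 2$, and over an arc the identification at the ends extends because $\operatorname{Sp}(2,\RR)$ is connected. In $W_0$, the set $M_- \cup \Delta_0$ has arbitrarily small regular neighborhoods whose upper boundary is transverse to the Liouville field and contactomorphic to $M_-'$, see \cite[Chapter~8]{CE}. Transfer one of these to $W$ and remove it.
\end{proof}

Every arc is isotropic. So a connected cobordism from $M_1 \sqcup M_2$ to $M_+$ yields one from $M_1 \# M_2$ to $M_+$. We refer to this as \defin{drilling an arc}.

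\begin{lemma}
\label{lemma:sum}
If $M \cob M'$, then $N \# M \cob N \# M'$ for every $N$.
\end{lemma}
\begin{proof}
Join the top of the given cobordism to the top of $[0,1] \times N$ by a Weinstein $1$-handle, then drill an arc between the two negative ends.
\end{proof}

\subsection{The cobordisms associated to trees}
\label{sec:plumbing}

Let $\Gamma$ be a negative definite weighted tree. By a \defin{$\Gamma$-configuration} we mean a collection of embedded symplectic spheres in a symplectic $4$-manifold that meet $\omega$-orthogonally according to $\Gamma$. Gay and Stipsicz \cite{GS} show that such configurations exist, and that each has arbitrarily small regular neighborhoods with convex boundary. By Park and Stipsicz \cite[Corollary~3.3]{PaSt}, that boundary is contactomorphic to the link of a singularity with resolution graph $\Gamma$. We call these \defin{convex neighborhoods}.

\begin{proof}[Proof of Theorem~\ref{thm:trees}(1)]
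By transitivity and Lemma~\ref{lemma:sum}, it suffices to prove $M_T \cob M_{T'}$ when $T$ arises from $T'$ by one operation. Start from a convex neighborhood of a $\Gamma_{T'}$-configuration. For a pruning, a subset of its spheres is a $\Gamma_T$-configuration. For a grafting, perform one small symplectic blow-up for each new vertex, in order of increasing depth, at a point lying only on the sphere of its parent. The proper transforms of the old spheres, together with those of the exceptional spheres of the new inner vertices, form a $\Gamma_T$-configuration. In both cases we have a $\Gamma_T$-configuration in the interior of a filling of $M_{T'}$. The complement of a convex neighborhood is the desired cobordism.
\end{proof}

Fix a convex neighborhood $Y$ of a $D_5$-configuration. Blowing it up once for each vertex $v \ne o$ of $T$, as above, gives a filling $Y_T$ of $M_\circ$ that contains a $\Gamma_T$-configuration. In particular $M_T \cob M_\circ$. The lattice $H_2(Y_T)$ has as a basis $e_0,\ldots,e_4$ and the exceptional classes $E_v$, and $K = \sum E_v$. The spheres of the configuration have the classes $e_1,\ldots,e_4$ and
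$$
e_0 - \sum_{u \in \ch(o)} E_u, \qquad E_v - \sum_{u \in \ch(v)} E_u \quad (v \ne o \text{ inner}).
$$
The rational class
\begin{equation}
\label{eqn:w}
w = -\left(e_0 + e_1 + e_2 + \tfrac12 e_3 + \tfrac12 e_4\right)
\end{equation}
satisfies $w \cdot e_0 = 1$, $w \cdot e_j = 0$ for $j \ge 1$, and $w^2 = -1$. For a leaf $c$ of $T$, put
$$
C_c = w - \sum_{o < v \le c} E_v .
$$
This class pairs integrally with $H_2(Y_T)$, it is orthogonal to all spheres of the $\Gamma_T$-configuration, and
\begin{equation}
\label{eqn:curvettas}
C_c \cdot C_{c'} = -1 - |c \wedge c'|, \qquad K \cdot C_c = |c| .
\end{equation}

\subsection{Definiteness}
\label{sec:definite}

We need three facts from Floer theory.

\begin{enumerate}
\item[(F1)] A connected strong cobordism $W$ from $M_-$ to $M_+$, with its canonical spin$^c$ structure, induces a map $\HMto(-M_+) \to \HMto(-M_-)$ taking $c(M_+)$ to $c(M_-)$. This is the main theorem of \cite{Ech}.
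\item[(F2)] If $b^+(W) > 0$, the induced map on $\HMbar$ is zero \cite{KM}. If $M_+$ is an L-space, then $\HMbar(-M_+) \to \HMto(-M_+)$ is onto. So under both assumptions the map in (F1) vanishes.
\item[(F3)] A connected sum of L-spaces is an L-space, and if $N$ is a contact L-space with $c(N) \ne 0$, then $c(N \# N) \ne 0$.
\end{enumerate}
For (F3), the isomorphisms of \cite{Taubes,CGH} identify $c(N)$ with the Ozsv\'ath--Szab\'o class in $\mathit{HF}^+(-N)$. For an L-space the map $\widehat{\mathit{HF}} \to \mathit{HF}^+$ is injective. Both assertions then follow from the K\"unneth formula for $\widehat{\mathit{HF}}$ and the multiplicativity of the contact class \cite{OSprop,OScontact}.

\begin{lemma}
\label{lemma:definite}
Let $N$ and $M_+$ be contact L-spaces with $c(N) \ne 0$. Then every connected strong cobordism $X$ from $N$ to $M_+$ is negative definite and has $b_1(X)=0$.
\end{lemma}
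\begin{proof}
By (F1) and (F2) we have $b^+(X)=0$, and the form is nondegenerate. Suppose $b_1(X)>0$, and choose a surjection $\pi_1(X) \to \ZZ$. It is trivial on both boundary components, as they are rational homology spheres. Its reduction modulo $2$ therefore defines a connected double cover, which is a strong cobordism from $N \sqcup N$ to $M_+ \sqcup M_+$.

Attach a cap $(Z,\omega)$ to one copy of $M_+$, using \cite{EH}. If $\lambda$ is the Liouville form near $\p Z$, then Stokes' theorem gives
$$
[\omega]^2 = \int_Z \omega \wedge \omega + \int_{M_+} \lambda \wedge d\lambda > 0,
$$
so $b^+(Z) > 0$. Now drill an arc, disjoint from $Z$, between the two negative ends. We obtain a connected strong cobordism from $N \# N$ to $M_+$ with $b^+ > 0$. By (F1) and (F2), $c(N \# N)=0$, contradicting (F3).
\end{proof}

\subsection{The intersection lattice}
\label{sec:lattice}

The manifold $M_\circ$ is the quotient of $S^3$ by the binary dihedral group $G$ of order $12$. It is an L-space with $|H_1(M_\circ)|=4$. The inclusion $G \subset \operatorname{Pin}(2)$ exhibits it as a circle bundle over $S^3/\operatorname{Pin}(2) = \RR P^2$. The associated disk bundle $R$ is a rational homology ball with $\p R = M_\circ$. We will also use the following inequality: if $W$ is a smooth negative definite $4$-manifold with $\p W = M_\circ$, then every characteristic covector $\kappa$ of $H_2(W)/\text{torsion}$ satisfies
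\begin{equation}
\label{eqn:OS}
\kappa^2 + b_2(W) \le 5 .
\end{equation}
Indeed, $\kappa$ is the first Chern class of a spin$^c$ structure $\mathfrak{s}$, and the left side is at most $4d(M_\circ,\mathfrak{s}|_{M_\circ})$ by \cite[Theorem~9.6]{OSabs}. By \cite[Corollary~1.5]{OSplumb}, each number $4d(M_\circ,\mathfrak t)$ has the form $\kappa_0^2+5$ for a covector $\kappa_0$ of the negative definite lattice $H_2(Y)$, so it is at most $5$.

Now let $N$ be a contact L-space with $c(N) \ne 0$, and let $X$ be a connected strong cobordism from $N$ to $N \# M_\circ$. Attach a smooth $3$-handle along the connected sum sphere, so that the boundary becomes $(-N) \sqcup N \sqcup M_\circ$. Glue the two copies of $N$ together by the identity. The result is a smooth oriented $4$-manifold $\widehat X$ with $\p \widehat X = M_\circ$. The sphere is null-homologous and $N$ is a rational homology sphere, so inclusion induces an isometry $H_2(X;\QQ) \cong H_2(\widehat X;\QQ)$. We can thus regard
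$$
L := H_2(\widehat X;\ZZ)/\text{torsion}
$$
as a lattice of full rank in $H_2(X;\QQ)$ which contains all integral classes of $X$.

\begin{prop}
\label{prop:lattice}
There is an orthogonal decomposition
$$
L = D \oplus \ZZ E_1 \oplus \ldots \oplus \ZZ E_k
$$
in which $D$ is even and negative definite of rank $5$, $E_i^2=-1$ for all $i$, and $K = E_1 + \ldots + E_k$.
\end{prop}
\begin{proof}
Let $r = b_2(X)$. By Lemma~\ref{lemma:definite}, $\chi(X) = r$ and $\sigma(X) = -r$. For a strong cobordism between rational homology spheres, $K^2 - 2\chi - 3\sigma$ is the difference of the values of Gompf's invariant $\theta$ on the two ends \cite{Gompf}. We can therefore compute it on the cobordism obtained by joining $[0,1] \times N$ to $Y$ with a $1$-handle, where $K=0$, $\chi = 5$ and $\sigma=-5$. This gives
\begin{equation}
\label{eqn:five}
K^2 + r = 5 .
\end{equation}
The canonical spin$^c$ structure of $X$ extends over the $3$-handle and restricts to the same structure on the two copies of $N$. It therefore induces a spin$^c$ structure on $\widehat X$, and $K$ is characteristic for $L$.

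The closed manifold $\widehat X \cup (-R)$ is negative definite of rank $r$. By Donaldson's theorem \cite{Donaldson}, which needs no assumption on the fundamental group, its lattice is the standard negative definite lattice $\ZZ^r$. This contains $L$ with finite index. The square of the index is the order of $L^*/L$, which is a subquotient of $H_1(M_\circ)$, so the index is $1$ or $2$. After reordering the coordinates,
$$
L = \{ x \in \ZZ^r \mid x_1 + \ldots + x_m \text{ is even} \}
$$
for some $m$ with $0 \le m \le r$. Hence $L = D \oplus \ZZ E_1 \oplus \ldots \oplus \ZZ E_{r-m}$, with $D$ even of rank $m$.

As $D$ is even, $\kappa = \sum E_i$ is characteristic. It has $\kappa^2 + r = m$, so $m \le 5$ by \eqref{eqn:OS}. On the other hand, the coefficients of $K$ along the $E_i$ are odd. Hence $K^2 + r \le m$, with equality only if those coefficients are $\pm 1$ and the component of $K$ in $D \otimes \QQ$ is zero. By \eqref{eqn:five}, we have $m=5$ and equality holds. Changing the signs of some $E_i$ completes the proof.
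\end{proof}

\begin{remark}
For $N=S^3$, the proposition also follows from the classification of the fillings of $M_\circ$ in \cite{OO}. The gluing is needed when $N$ has no filling.
\end{remark}

\subsection{Recovering the tree}
\label{sec:reading}

We now prove Theorem~\ref{thm:trees}(2). Assume that $T$ is unmixed and that $V$ is a connected strong cobordism from $N \# M_T$ to $N \# M_{T'}$. We extend $V$ at both ends.

For the lower end, join $[0,1] \times N$ to a convex neighborhood of a $\Gamma_T$-configuration by a Weinstein $1$-handle. This is a cobordism $X_-$ from $N$ to $N \# M_T$.

For the upper end, let $\nN \subset Y_{T'}$ be a convex neighborhood of the $\Gamma_{T'}$-configuration, and let $H = \overline{Y_{T'} \setminus \nN}$. Both $Y_{T'}$ and $\nN$ are simply connected. So for each leaf $c$ of $T'$, the class $C_c$ of \S\ref{sec:plumbing} defines an element of $H^2(Y_{T'};\ZZ)$ that vanishes on $\nN$. It lifts to $H^2(Y_{T'},\nN) \cong H_2(H,M_\circ)$, and is thus represented by a compact oriented surface $\Sigma_c \subset H \setminus \p\nN$ with boundary in $M_\circ$. Join $H$ to $[0,1] \times N$ by a Weinstein $1$-handle and drill an arc between the negative ends, doing both away from the surfaces $\Sigma_c$. This is a cobordism $X_+$ from $N \# M_{T'}$ to $N \# M_\circ$.

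Apply Proposition~\ref{prop:lattice} to $X = X_- \cup V \cup X_+$. Two families of classes live in $H_2(X;\QQ)$.

\begin{itemize}
\item The spheres in $X_-$ give elements $e_1,\ldots,e_4 \in L$, and an element $A_v \in L$ for each inner vertex $v$ of $T$. Their intersection numbers are prescribed by $\Gamma_T$.
\item Each surface $\Sigma_c$ can be closed up by a rational chain in the punctured $M_\circ$. We again call the resulting class $C_c$. These cycles lie in the part of $H$ that was not altered, so \eqref{eqn:curvettas} still holds. They are disjoint from the spheres. Since $\Sigma_c$ is an integral relative cycle in $(\widehat X,\p\widehat X)$, the class $C_c$ pairs integrally with $L$.
\end{itemize}

From here on the argument takes place in the lattice. Put $q(B) = -B^2 - K \cdot B$, and write $\|y\|^2 = -y^2$. For $B = y + \sum b_i E_i$ with $y \in D \otimes \QQ$,
\begin{equation}
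\label{eqn:q}
q(B) = \|y\|^2 + \sum_i b_i(b_i+1).
\end{equation}
When $b_i$ is an integer, $b_i(b_i+1)$ is even and nonnegative, and it vanishes exactly for $b_i \in \{0,-1\}$. The adjunction formula gives $q=2$ on each of the spheres, and \eqref{eqn:curvettas} gives $q(C_c)=1$.

\begin{lemma}
\label{lemma:core}
The classes $e_1,\ldots,e_4$ lie in $D$. Together with the $D$-component $e_0$ of $A_o$, they have the intersection matrix of $D_5$. For inner $v \ne o$, the $D$-component of $A_v$ is zero.
\end{lemma}
\begin{proof}
For $1 \le j \le 4$ we have $e_j^2=-2$ and $K \cdot e_j = 0$. Since $D$ is even, $e_j$ either lies in $D$ or has the form $E_a - E_b$. Classes of different kinds are orthogonal and the graph on $e_1,\ldots,e_4$ is connected, so all four are of the same kind. Suppose $e_2 = E_a - E_b$. Each of $e_1,e_3,e_4$ then has the form $E_b - E_s$ or $E_s - E_a$ with $s \notin \{a,b\}$. Two of the three have the same form, and so are not orthogonal, a contradiction. Thus all four lie in $D$.

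Since $A_o \cdot e_1 = 1$, we have $e_0 \ne 0$, and \eqref{eqn:q} gives $e_0^2=-2$. Also $e_0 \cdot e_j = A_o \cdot e_j$ for $j \ge 1$, which proves the second claim. In particular $e_0,\ldots,e_4$ span $D \otimes \QQ$. Define $w$ from these classes by \eqref{eqn:w}. The orthogonal complement of $e_1,\ldots,e_4$ in $D \otimes \QQ$ is $\QQ w$. For $v \ne o$, the $D$-component of $A_v$ is therefore $tw$ with $t \in \QQ$. By \eqref{eqn:q}, $t^2 = \|tw\|^2$ is $0$ or $2$, so $t=0$.
\end{proof}

\begin{lemma}
\label{lemma:standard}
There is an injection $\iota$ from the vertices $v \ne o$ of $T$ to $\{1,\ldots,k\}$ such that, with $F_v = E_{\iota(v)}$ and $F_o = e_0$,
\begin{equation}
\label{eqn:standard}
A_v = F_v - \sum_{u \in \ch(v)} F_u
\end{equation}
for every inner vertex $v$.
\end{lemma}
\begin{proof}
For a connected set $\tau$ of inner vertices containing $o$, put $B_\tau = \sum_{v \in \tau} A_v$. From $q(B+B') = q(B)+q(B') - 2 B \cdot B'$ we get $q(B_\tau) = 2$. The $D$-component of $B_\tau$ is $e_0$, so \eqref{eqn:q} shows:
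\begin{equation}
\label{eqn:coeff}
\text{each $E_j$ has coefficient $0$ or $-1$ in $B_\tau$.}
\end{equation}

We show by induction on $d \ge 1$ that $\iota$ can be defined injectively on the vertices of depths $1,\ldots,d$ so that \eqref{eqn:standard} holds for inner vertices of depth less than $d$. For $d=1$ this follows from \eqref{eqn:coeff} with $\tau = \{o\}$, together with $A_o^2 = -2-\deg o$.

Assume the statement for $d$. Let $\tau$ be the set of inner vertices of depth less than $d$, and let $\p\tau$ be the set of vertices outside $\tau$ whose parent is in $\tau$. Then $\iota$ has been defined on $(\tau \setminus \{o\}) \cup \p\tau$, and $B_\tau = e_0 - \sum_{y \in \p\tau} F_y$.

Consider an inner vertex $v$ of depth $d$, with parent $u \in \tau$. By \eqref{eqn:coeff} for $\tau \cup \{v\}$, the coefficient of $E_j$ in $A_v$ lies in $\{0,1\}$ if $j \in \iota(\p\tau)$, and in $\{0,-1\}$ otherwise. Since $q(A_v)=2$ and $A_v$ has no $D$-component, exactly one coefficient equals $1$. Say it is that of $F_y$, where $y \in \p\tau$.

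For $z \in \tau \setminus \{o\}$, let $a_z \le 0$ be the coefficient of $F_z$ in $A_v$. By the inductive hypothesis,
$$
\sum_{z' \in \tau,\ z' \ge z} A_{z'} = F_z - \sum_{y' \in \p\tau,\ y' \ge z} F_{y'} .
$$
The only vertex of $\tau$ adjacent to $v$ is $u$. Pairing both sides with $A_v$ therefore gives
\begin{equation}
\label{eqn:az}
a_z = \mathbf{1}_{z \le y} - \mathbf{1}_{z \le u},
\end{equation}
where $\mathbf{1}$ denotes the indicator of a condition. As $a_z \le 0$, every $z \in \tau$ with $z \le y$ satisfies $z \le u$. This applies to the parent $\hat y$ of $y$. If $\hat y \ne u$, then $\hat y$ has an inner child, namely the next vertex on the path to $u$. Since $T$ is unmixed, $y$ is then inner as well. But $|y| \le |u| < d$, so $y \in \tau$, a contradiction. Thus $y$ is a child of $u$, and \eqref{eqn:az} shows that all $a_z$ vanish. We conclude that
$$
A_v = F_{y(v)} - \sum_{j \in J_v} E_j ,
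$$
where $y(v)$ has the same parent as $v$, and $J_v$ consists of indices not yet in the image of $\iota$. From $A_v^2 = -1-\deg v$ we get $|J_v| = \deg v$.

If $v \ne v'$ are inner vertices of depth $d$, then
$$
0 = A_v \cdot A_{v'} = -\mathbf{1}_{y(v)=y(v')} - |J_v \cap J_{v'}| .
$$
So the vertices $y(v)$ are distinct and the sets $J_v$ are disjoint. Permuting the values of $\iota$ among siblings of depth $d$ does not affect the formulas already proved, and allows us to assume $y(v)=v$. Finally, extend $\iota$ by bijections $\ch(v) \to J_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}(2)]
Let $c$ be a leaf of $T'$. The class $C_c$ is orthogonal to $e_1,\ldots,e_4$ and pairs integrally with each $E_i$. Hence $C_c = tw + \sum b_i E_i$ with $t \in \QQ$ and $b_i \in \ZZ$. By \eqref{eqn:q},
$$
t^2 + \sum_i b_i(b_i+1) = 1 .
$$
The sum is even and nonnegative, so it vanishes. Thus $t = \pm 1$ and $C_c = tw - \sum_{i \in S_c} E_i$ for a set of indices $S_c$. Using \eqref{eqn:standard}, the equations $C_c \cdot A_v = 0$ become
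$$
|S_c \cap \iota(\ch(o))| = t, \qquad
|S_c \cap \iota(\ch(v))| = \mathbf{1}_{\iota(v) \in S_c} \quad (v \ne o \text{ inner}).
$$
So $t=1$, and exactly one child of $o$ has its index in $S_c$. If that child is inner, exactly one of its children has its index in $S_c$, and so on. We arrive at a leaf $\phi(c)$ of $T$ such that $\iota(v) \in S_c$ whenever $o < v \le \phi(c)$.

Now $C_c \cdot C_{c'} = -1 - |S_c \cap S_{c'}|$. Comparing with \eqref{eqn:curvettas} and using the injectivity of $\iota$, we find
$$
|\phi(c) \wedge \phi(c')| \le |S_c \cap S_{c'}| = |c \wedge c'|
$$
for all leaves $c,c'$ of $T'$. Hence $T \sqsubseteq T'$.
\end{proof}

\subsection{Trees for clopen sets}
\label{sec:cantor}

For $U \subset \cC$ and $i \in \{0,1\}$, let $U_i$ be the set of sequences $x$ such that $(i,x_1,x_2,\ldots) \in U$. Then $U \subset U'$ if and only if $U_0 \subset U_0'$ and $U_1 \subset U_1'$. Put $\star = [\bullet]$, and define for clopen $U$
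$$
T(U) = \begin{cases}
[\bullet,\bullet,\bullet] & \text{if $U = \emptyset$},\\
[\star] & \text{if $U = \cC$},\\
\big[\,\star,\ [T(U_0)],\ [\star,T(U_1)]\,\big] & \text{otherwise}.
\end{cases}
$$
The recursion ends because membership in $U$ depends on finitely many coordinates. All of these trees are unmixed. Moreover, $\delta(T(U))$ is $1$ if $U=\emptyset$ and is $2$ otherwise.

\begin{lemma}
\label{lemma:cantor}
If $U \subset U'$, then $T(U)$ is obtained from $T(U')$ by prunings and graftings. If $T(U) \sqsubseteq T(U')$, then $U \subset U'$.
\end{lemma}
\begin{proof}
We prove both statements by induction on the number of vertices of $T(U')$.

For the first, we may assume $U \ne U'$. If $U=\emptyset$, prune at every child of the root of $T(U')$, and graft two more leaves onto the root if $U'=\cC$. If $U \ne \emptyset$ and $U' = \cC$, graft the two missing branches onto the root. In the remaining case both trees are given by the third formula, and we apply the inductive hypothesis to the subtrees $T(U_0')$ and $T(U_1')$.

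For the second, we may assume $U \ne \emptyset$ and $U' \ne \cC$. Then $\delta(T(U))=2$, so $U' \ne \emptyset$ by Lemma~\ref{lemma:comb}(1). Thus $T(U')$ has three branches, and Lemma~\ref{lemma:comb}(2) shows that $U \ne \cC$. The same lemma matches the three branches of $T(U)$ with those of $T(U')$. The branch $\star$ of $T(U')$ must be matched with $\star$, because the other two branches of $T(U)$ have $\delta \ge 2$. The branch $[\star,T(U_1')]$ cannot be matched with $[T(U_0)]$, whose root has only one child. Therefore
$$
[T(U_0)] \sqsubseteq [T(U_0')], \qquad [\star,T(U_1)] \sqsubseteq [\star,T(U_1')].
$$
Apply Lemma~\ref{lemma:comb}(2) once more. The first relation gives $T(U_0) \sqsubseteq T(U_0')$. The second gives either $T(U_1) \sqsubseteq T(U_1')$ or $T(U_1) \sqsubseteq \star$, and the latter forces $U_1 = \emptyset$. By induction, $U_0 \subset U_0'$ and $U_1 \subset U_1'$.
\end{proof}

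\subsection{Proofs of the results from \S\ref{sec:results}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Put $M_U = M_{T(U)}$ and combine Theorem~\ref{thm:trees} with Lemma~\ref{lemma:cantor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $\mathcal S \subset \{0,1\}^P$ be the closed set of order-preserving maps $P \to \{0,1\}$. The space $\mathcal S \times \cC$ is nonempty, compact, metrizable, totally disconnected and without isolated points, so we can identify it with $\cC$. Let $U_p = \{f \in \mathcal S \mid f(p)=1\} \times \cC$. If $p \le q$, then $U_p \subset U_q$. The indicator function of $\{p' \mid p' \ge p\}$ shows that $U_p$ is nonempty, and that $U_p \not\subset U_q$ when $p \not\le q$. By Theorem~\ref{thm:boolean} with $N=S^3$, the links $M_p = M_{U_p}$ realize $P$.

If $M_p \cob S^3$, then $M_p \cob M_\emptyset$ because $M_\emptyset$ is fillable, and this contradicts $U_p \ne \emptyset$. If $M_p$ were co-fillable, Proposition~\ref{prop:top} would give $M_\cC \cob M_p$ and hence $U_p = \cC$. This is impossible, as the constant map $0$ belongs to $\mathcal S$.
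\end{proof}

Since $D_5$ is a subgraph of $E_8$, the link $M_\circ$ lies below the Poincar\'e sphere, and so does each $M_p$. The inequality is strict because $M_p \cob M_\cC \cob M_\circ$ and $M_\cC \not\cob M_p$. This justifies the remark following Theorem~\ref{thm:universal}.

\begin{proof}[Proof of Corollary~\ref{cor:nonfillable}]
Let $N$ be the result of contact $(+1)$-surgery on the right-handed Legendrian trefoil with $\operatorname{tb}=1$. Smoothly, $-N$ is the boundary of the negative definite $E_7$ plumbing. So $N$ is a spherical manifold and hence an L-space, and $c(N) \ne 0$ by \cite{LS}. By Theorem~\ref{thm:boolean}, the manifolds $N \# M_p$ realize $P$. Since $N \cob N \# M_p$, fact (F1) shows that $N \# M_p$ and all manifolds above it have nonzero contact invariant. They are therefore tight.

Suppose $N \# M_p$ were fillable. Then so would be $N \# M_\circ$. Such a filling is negative definite, by Lemma~\ref{lemma:definite} applied to the complement of a Darboux ball. Attach a $3$-handle along the connected sum sphere, then glue in $-R$ and the $E_7$ plumbing. This produces a closed negative definite $4$-manifold whose lattice contains $E_7$. As $E_7$ does not embed in a diagonal lattice, this contradicts Donaldson's theorem.
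\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Let $\Lambda_+$ be a Legendrian unknot in a Darboux ball of $M$. By \cite{Myers}, every knot in $M$ is smoothly concordant to one with hyperbolic complement. So there is a smooth concordance $Q \subset [0,1] \times M$ from a Legendrian knot $\Lambda_-$ with hyperbolic complement to $\Lambda_+$. We take $Q$ to be cylindrical near its ends, where it is then totally real for a cylindrical almost complex structure.

Let $I_+$ and $I_-$ be the algebraic numbers of positively and negatively oriented complex points of a generic such $Q$. Lai's formulas give $2I_\pm = \chi(Q) + \nu(Q) \pm c_1(Q)$, where the normal Euler number $\nu$ and the Chern number are taken relative to the trivializations determined by $\Lambda_\pm$. A stabilization of one of the two knots changes exactly one of $I_\pm$ by one. The sign of the stabilization selects which, and stabilizing at opposite ends has opposite effects. We can thus arrange $I_+=I_-=0$, with both knots stabilized as often as we like. The Eliashberg--Harlamov cancellation theorem, see \cite{Forstneric}, then makes $Q$ totally real by an isotopy fixed near its ends. By \cite[Theorem~1.1]{DR}, a totally real concordance between Legendrian knots can be replaced by a Lagrangian one after both knots receive sufficiently many positive and negative stabilizations. So we may assume that there is a Lagrangian concordance from $\Lambda_-$ to $\Lambda_+$ in the symplectization of $M$.

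Write $M(\Lambda)$ for Legendrian surgery on $\Lambda$. Attach a Weinstein handle along $\Lambda_+$ to the top of a piece of the symplectization containing the concordance. The concordance and the core form a Lagrangian disk with boundary $\Lambda_-$, so Lemma~\ref{lemma:drill} gives $M(\Lambda_-) \cob M(\Lambda_+)$. Now $M(\Lambda_+) = M \# M'$, where $M'$ is a tight lens space. This is planar \cite{Schonenberger}, so $M' \cob S^3$ by \cite[Theorem~4]{Wendl}. With Lemma~\ref{lemma:sum} we obtain
$$
M \cob M(\Lambda_-) \cob M \# M' \cob M .
$$
The surgery coefficient of $\Lambda_-$ can be made arbitrarily negative. By Thurston's Dehn filling theorem \cite{Thurston}, the manifolds $M(\Lambda_-)$ then include infinitely many distinct hyperbolic ones. The knot $\Lambda_-$ is null-homologous, so these surgeries preserve rational homology.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyperbolic}]
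Apply Theorem~\ref{thm:hyperbolic} to the manifolds in Theorem~\ref{thm:universal} and Corollary~\ref{cor:nonfillable}. Equivalence preserves fillability and non-fillability, and by (F1) it preserves nonvanishing of the contact invariant.
\end{proof}

\begin{thebibliography}{CGH24}

\bibitem[Art66]{Artin} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966).

\bibitem[BP26]{BP} M.~Beke and O.~Plamenevskaya, \emph{Planar multilinks and rational singularities}, arXiv:2605.18994.

\bibitem[CNP06]{CNP} C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact $3$-manifolds}, Topology \textbf{45} (2006).

\bibitem[CP17]{CP} D.~H.~Choe and K.~Park, \emph{On intersection forms of definite $4$-manifolds bounded by a rational homology $3$-sphere}, arXiv:1704.04419.

\bibitem[CE12]{CE} K.~Cieliebak and Ya.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.

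\bibitem[CGH24]{CGH} V.~Colin, P.~Ghiggini and K.~Honda, \emph{The equivalence of Heegaard Floer homology and embedded contact homology I--III}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{139} (2024).

\bibitem[dJvS98]{dJvS} T.~de Jong and D.~van Straten, \emph{Deformation theory of sandwiched singularities}, Duke Math. J. \textbf{95} (1998).

\bibitem[DR24]{DR} G.~Dimitroglou Rizell, \emph{Lagrangian approximation of totally real concordances}, arXiv:2408.16614.

\bibitem[Don87]{Donaldson} S.~K.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987).

\bibitem[Ech20]{Ech} M.~Echeverria, \emph{Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms}, Algebr. Geom. Topol. \textbf{20} (2020).

\bibitem[EH02]{EH} J.~B.~Etnyre and K.~Honda, \emph{On symplectic cobordisms}, Math. Ann. \textbf{323} (2002).

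\bibitem[For92]{Forstneric} F.~Forstneri\v{c}, \emph{Complex tangents of real surfaces in complex surfaces}, Duke Math. J. \textbf{67} (1992).

\bibitem[GS09]{GS} D.~T.~Gay and A.~I.~Stipsicz, \emph{Symplectic surgeries and normal surface singularities}, Algebr. Geom. Topol. \textbf{9} (2009).

\bibitem[GGP20]{GGP} P.~Ghiggini, M.~Golla and O.~Plamenevskaya, \emph{Surface singularities and planar contact structures}, Ann. Inst. Fourier \textbf{70} (2020).

\bibitem[Gom98]{Gompf} R.~E.~Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998).

\bibitem[HN05]{HN} J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il, \emph{Universal partial order represented by means of oriented trees and other simple graphs}, European J. Combin. \textbf{26} (2005).

\bibitem[KM07]{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge Univ. Press, 2007.

\bibitem[LW11]{LW} J.~Latschev and C.~Wendl, \emph{Algebraic torsion in contact manifolds}, with an appendix by M.~Hutchings, Geom. Funct. Anal. \textbf{21} (2011).

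\bibitem[Lis08]{Lisca} P.~Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem[LS04]{LS} P.~Lisca and A.~I.~Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact three-manifolds, I}, Geom. Topol. \textbf{8} (2004).

\bibitem[MT22]{MT} T.~E.~Mark and B.~Tosun, \emph{On contact type hypersurfaces in $4$-space}, Invent. Math. \textbf{228} (2022).

\bibitem[McD91]{McDuff} D.~McDuff, \emph{Symplectic manifolds with contact type boundaries}, Invent. Math. \textbf{103} (1991).

\bibitem[MZ23]{MZ} A.~Moreno and Z.~Zhou, \emph{RSFT functors for strong cobordisms and applications}, preprint, 2023.

\bibitem[Mye83]{Myers} R.~Myers, \emph{Homology cobordisms, link concordances, and hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem[N\'em05]{Nemethi} A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed $3$-manifolds}, Geom. Topol. \textbf{9} (2005).

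\bibitem[OO05]{OO} H.~Ohta and K.~Ono, \emph{Simple singularities and symplectic fillings}, J. Differential Geom. \textbf{69} (2005).

\bibitem[OS03a]{OSabs} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem[OS03b]{OSplumb} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003).

\bibitem[OS04]{OSprop} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).

\bibitem[OS05]{OScontact} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005).

\bibitem[PaS14]{PaSt} H.~Park and A.~I.~Stipsicz, \emph{Smoothings of singularities and symplectic surgery}, J. Symplectic Geom. \textbf{12} (2014); arXiv:1211.6830.

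\bibitem[PlS25]{PlSt} O.~Plamenevskaya and L.~Starkston, \emph{Sandwiched singularities and nearly Lefschetz fibrations}, arXiv:2507.21293.

\bibitem[Sch07]{Schonenberger} S.~Sch\"onenberger, \emph{Determining symplectic fillings from planar open books}, J. Symplectic Geom. \textbf{5} (2007).

\bibitem[Tau10]{Taubes} C.~H.~Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology V}, Geom. Topol. \textbf{14} (2010).

\bibitem[Thu79]{Thurston} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton, 1979.

\bibitem[Wen13]{Wendl} C.~Wendl, \emph{Non-exact symplectic cobordisms between contact $3$-manifolds}, J. Differential Geom. \textbf{95} (2013); arXiv:1008.2456.

\end{thebibliography}

\end{document}
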